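\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{reptheorem}{Theorem \ref{thm:rays}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}

\title{Contracting boundaries of CAT(0) spaces without the Morse property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney and Sultan proved that the contracting boundary of a proper CAT(0) space is a $\sigma$-compact visibility space and is invariant under quasi-isometry. We give a short proof of their theorem which makes no use of Morse geodesics. All three parts come from one estimate: the image of a contracting ray under a quasi-isometry satisfies a thin triangle condition. The proof also shows that a quasi-isometry increases contraction constants at most linearly.
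\end{abstract}
\maketitle

\section{Introduction}

A hyperbolic group has a canonical boundary, because a quasi-isometry between hyperbolic spaces extends to a homeomorphism at infinity \cite{gromov}. Croke and Kleiner \cite{CK} showed that this fails for visual boundaries of CAT(0) spaces. Charney and Sultan \cite{CS} recovered an invariant by keeping only those rays along which the space looks negatively curved. The purpose of this paper is to give a simpler proof of their theorem.

Let $\gamma$ be a geodesic ray or line in a CAT(0) space $X$, and let $\pi_\gamma$ be the nearest point projection to $\gamma$. One calls $\gamma$ \emph{$D$-contracting} if, for all $x,y\in X$,
\[
d(x,y)<d(x,\pi_\gamma(x)) \implies d(\pi_\gamma(x),\pi_\gamma(y))<D,
\]
and \emph{contracting} if this holds for some $D$. The $n$-contracting rays from a basepoint form a subspace $\partial_c^nX$ of the visual boundary, and the \emph{contracting boundary} $\partial_cX$ is the direct limit of these subspaces. It is called a \emph{visibility space} if any two distinct points of it are the ends of a contracting geodesic line.

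\begin{maintheorem}[Charney--Sultan]
Let $X$ be a proper CAT(0) space. With the direct limit topology, $\partial_cX$ is
\begin{enumerate}
\item $\sigma$-compact,
\item a visibility space, and
\item a quasi-isometry invariant.
\end{enumerate}
\end{maintheorem}

We also prove the sharper forms stated in \cite{CS}. Parts (2) and (3) hold for all complete CAT(0) spaces, a contracting point is joined by a line to every other point of the visual boundary, and the topology does not depend on the basepoint.

The difficulty in (3) is that quasi-isometries respect neither geodesics nor nearest point projections. What is needed is the following theorem. Apart from the explicit constant, it is \cite[Corollary 2.10]{CS}.

\begin{reptheorem}
Let $f\colon X\to Y$ be a $K$-quasi-isometry of complete CAT(0) spaces, let $\gamma$ be a $D$-contracting ray in $X$ with $D\ge1$, and set $D'=(12K)^5D$. Then there is a $D'$-contracting ray from $f(\gamma(0))$ at Hausdorff distance at most $D'$ from $f\circ\gamma$.
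\end{reptheorem}

The earlier proofs that we know pass through the Morse property, which controls all quasi-geodesics with endpoints on $\gamma$. In \cite{CS}, the Morse stability lemma (see \cite{AK,sultan}) shows that $\gamma$ is Morse. This property is carried to $f\circ\gamma$, which is then tamed and straightened to a ray. Finally, Morse rays are shown to be contracting by constructing explicit quasi-geodesics and treating three cases, which makes a theorem of Sultan \cite{sultan} quantitative. Cashen \cite{cashen} has given a short proof of this last step, valid for arbitrary Morse subsets. It also has three cases, and it relies on the recurrence characterization of the Morse property, which goes back to Dru\c{t}u, Mozes and Sapir \cite{DMS}. Cordes \cite{cordes} constructed an invariant Morse boundary for every proper geodesic space, but identifying it with $\partial_cX$ requires the same equivalence of the Morse and contracting properties.

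We use neither direction of this equivalence, and we do not reprove it. Instead we show directly that $f\circ\gamma$ is \emph{slim}: a path made of two geodesics which joins two points of $f\circ\gamma$ passes close to every point of $f\circ\gamma$ between them (Proposition \ref{prop:slim}). This is done before we know that $f\circ\gamma$ lies near any geodesic. The one estimate then produces the ray in Theorem \ref{thm:rays} and shows that it is contracting, and for $f=\mathrm{id}$ it gives parts (1) and (2). We never have to tame a quasi-geodesic or check that a path is one, and the lemmas of Bestvina and Fujiwara \cite{BF} used in \cite{CS} are not needed.

The new point is this use of slimness. The individual devices have precedents, and we prove each in the form we need. For geodesics, slimness is thin triangle condition (ii) of \cite{CS}. Related conditions appear in \cite{BF} and, for quadrangles in general geodesic spaces, in work of Zbinden \cite{zbinden}. Lemmas \ref{lem:slimcontracting} and \ref{lem:divergence} adapt the implications $(3)\Rightarrow(1)$ and $(1)\Rightarrow(5)$ of \cite[Theorem 2.14]{CS}, where the slimness of a geodesic is also deduced from its divergence; see \cite{ACGH} for divergence of quasi-geodesics. Shortcuts like the one in Lemma \ref{lem:corner} occur in \cite{sultan,CS,cashen}. The choice of a farthest point in Proposition \ref{prop:slim} is borrowed from the proof of stability of quasi-geodesics in hyperbolic spaces \cite[III.H.1.7]{BH}, except that here the point lies on the quasi-geodesic. The limiting arguments for rays, lines and continuity follow those of \cite{CS}.

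The paper is organized as follows. Section \ref{sec:geodesics} treats slimness and proves Theorem \ref{thm:rays}. Section \ref{sec:boundary} deduces the Main Theorem.

\section{Hyperbolic type geodesics}\label{sec:geodesics}

\subsection{Background}

Throughout, $X$ and $Y$ are complete CAT(0) spaces. Geodesics have unit speed unless stated otherwise, $[x,y]$ is the geodesic from $x$ to $y$, and $B(w,r)$ is an open ball. Two rays are \emph{asymptotic} if their Hausdorff distance is finite. We use the following standard facts \cite[II.2.2, II.2.4, II.8.2]{BH}.

\begin{lemma}\label{lem:cat}
The following hold in $X$.
\begin{enumerate}
\item[(C1)] If $c,c'\colon[0,1]\to X$ are constant speed geodesics and $0\le t\le1$, then
\[
d(c(t),c'(t))\le(1-t)\,d(c(0),c'(0))+t\,d(c(1),c'(1)).
\]
\item[(C2)] Each $x$ has a unique nearest point $\pi_Z(x)$ in a nonempty closed convex set $Z$. The map $\pi_Z$ is $1$-Lipschitz and sends all of $[x,\pi_Z(x)]$ to $\pi_Z(x)$.
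\item[(C3)] Every ray is asymptotic to exactly one ray from any given point.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:travel}
Let $c$ be a geodesic segment or ray from $o$, and let $p$ be a point with $d(p,c)\le e$. Suppose that $T=d(o,p)$ is positive and that $c(T)$ is defined. Then the geodesic $c'$ from $o$ to $p$ satisfies $d(c'(s),c(s))\le 2es/T$ for $0\le s\le T$.
\end{lemma}

\begin{proof}
If $d(p,c(u))\le e$ then $|u-T|\le e$, so $d(p,c(T))\le2e$. Now apply (C1).
\end{proof}

\begin{definition}[quasi-isometry]
Let $K\ge1$. A map $f\colon X\to Y$ is a \emph{$K$-quasi-isometry} if every point of $Y$ is within $K$ of some point of $f(X)$ and, for all $x,x'\in X$,
\[
d(f(x),f(x'))\le K\,d(x,x')+K,\qquad d(x,x')\le K\,d(f(x),f(x'))+K.
\]
\end{definition}

Every quasi-isometry in the usual sense is a $K$-quasi-isometry for some $K$. It has a \emph{quasi-inverse}, that is, a quasi-isometry $g\colon Y\to X$ such that $g\circ f$ and $f\circ g$ move points a bounded distance.

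\subsection{A thin triangle condition}

It is important that the next definition is not restricted to geodesics, or even to continuous maps.

\begin{definition}[slim maps]
Let $\delta>0$. A map $q\colon[0,\infty)\to X$ is \emph{$\delta$-slim} if
\begin{equation}\label{eq:slim}
d\bigl(q(t),\,[q(a),x]\cup[x,q(b)]\bigr)\le\delta
\qquad\text{for all $a\le t\le b$ and all $x\in X$.}
\end{equation}
\end{definition}

By (C1), this condition is stable under perturbation:
\begin{enumerate}
\item[(S)] if each of $q(a),q(t),q(b)$ is moved by at most $e$, then the left side of \eqref{eq:slim} changes by at most $2e$.
\end{enumerate}

\begin{lemma}\label{lem:slimcontracting}
A $\delta$-slim geodesic ray is $8\delta$-contracting.
\end{lemma}

\begin{proof}
Let $x',y'$ be the projections of $x,y$ to the ray, and set $A=d(x,x')$. Suppose that $d(x,y)<A$ but $d(x',y')\ge8\delta$. Take $v,w\in[x',y']$ with $d(x',v)=d(w,y')=2\delta$, so that $d(v,w)\ge4\delta$. By (C2), $v$ is at least $2\delta$ from $[x',x]$, and $w$ is at least $2\delta$ from $[y,y']$.

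Slimness, applied to $[x',y]\cup[y,y']$, therefore puts $w$ within $\delta$ of $[x',y]$. By (C1) all points of $[x',y]$ are within $A$ of $x$, so $d(x,w)\le A+\delta$. Slimness, applied to $[x',x]\cup[x,w]$, puts $v$ within $\delta$ of $[x,w]$. Hence
\[
d(x,w)\ge d(x,v)+d(v,w)-2\delta\ge A+2\delta,
\]
a contradiction.
\end{proof}

\subsection{Detours around balls}

The next two lemmas pull in opposite directions. The first says that a detour around a large ball centered on $f\circ\gamma$ is long compared with the radius. The second says that a detour made of two geodesics can always be made short.

\begin{lemma}\label{lem:divergence}
Let $f\colon X\to Y$ be a $K$-quasi-isometry, let $\gamma$ be a $D$-contracting ray in $X$ with $D\ge1$, and set $q=f\circ\gamma$. Let $a\le t\le b$, $C\ge1$ and $r>0$. If a path of length at most $Cr$ joins $q(a)$ to $q(b)$ and misses $B(q(t),r)$, then $r\le36CK^3D$.
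\end{lemma}

\begin{proof}
Set $\rho=r/(4K)$. We must show that $\rho\le9CK^2D$, so we may assume $\rho>6K^2$. Let $N=\lceil8CK^2\rceil\le9CK^2$. Choose points $q(a)=y_0,y_1,\dots,y_N=q(b)$ on the path with $d(y_{i-1},y_i)\le Cr/N\le\rho/(2K)$. Then choose $x_i\in X$ with $d(f(x_i),y_i)\le K$, taking $x_0=\gamma(a)$ and $x_N=\gamma(b)$. The quasi-isometry inequalities give
\[
d(x_{i-1},x_i)\le\frac{\rho}{2}+3K^2<\rho,
\qquad
d(x_i,\gamma(t))\ge\frac rK-2\ge3\rho .
\]
In particular $[t-\rho,t+\rho]\subset[a,b]$. The projection to $\gamma$ of $[x_0,x_1]\cup\dots\cup[x_{N-1},x_N]$ is connected and contains $\gamma(a)$ and $\gamma(b)$, so it covers $J=\gamma([t-\rho,t+\rho])$.

Suppose that $\pi_\gamma([x_{i-1},x_i])$ meets $J$. By (C2), $\pi_\gamma(x_i)$ is within $2\rho$ of $\gamma(t)$, so $d(x_i,\pi_\gamma(x_i))\ge\rho$. As $\gamma$ is $D$-contracting, all of $\pi_\gamma([x_{i-1},x_i])$ then lies within $D$ of $\pi_\gamma(x_i)$. Thus $J$, which has length $2\rho$, is covered by at most $N$ intervals of length at most $2D$. Hence $\rho\le ND\le 9CK^2D$.
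\end{proof}

\begin{lemma}\label{lem:corner}
Let $0<r\le R$, and let $y,z\in Y$ be within $R$ of a point $w$. If $[y,x]\cup[x,z]$ misses $B(w,r)$ for some $x$, then so does some path from $y$ to $z$ of length at most $10R$.
\end{lemma}

\begin{proof}
We may assume $L=d(y,x)\ge d(z,x)$. If $L\le4R$, the given path will do. Otherwise let $u\in[y,x]$ and $v\in[z,x]$ be the points a fraction $4R/L$ of the way towards $x$. Then $d(y,u)=4R$ and $d(z,v)\le4R$, while $d(u,v)\le d(y,z)\le2R$ by (C1). Since $d(u,w)\ge3R$, the segment $[u,v]$ misses $B(w,R)$. So we may take $[y,u]\cup[u,v]\cup[v,z]$.
\end{proof}

\subsection{Images of contracting rays}

We now come to the main estimate.

\begin{proposition}\label{prop:slim}
Let $f\colon X\to Y$ be a $K$-quasi-isometry and let $\gamma$ be a $D$-contracting ray in $X$ with $D\ge1$. Then $q=f\circ\gamma$ is $\delta$-slim for $\delta=6000K^5D$. In particular, taking $f=\mathrm{id}$, every contracting ray is slim.
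\end{proposition}

\begin{proof}
Fix $a\le b$ and $x\in Y$. Let $P=[q(a),x]\cup[x,q(b)]$ and define $r$ by
\[
2r=\sup_{a\le t\le b}d(q(t),P).
\]
This is finite because $q([a,b])$ is bounded. We must show that $2r\le\delta$, so we may assume $r\ge1$. Choose $t\in[a,b]$ such that $P$ misses the ball $B=B(q(t),r)$, and set
\[
a'=\max\{a,\,t-4Kr\},\qquad b'=\min\{b,\,t+4Kr\}.
\]
Let $y$ and $z$ be points of $P$ nearest to $q(a')$ and $q(b')$ respectively.

The segment $[q(a'),y]$ has length at most $2r$, and it misses $B$. Indeed, if $a'=a$ it is a single point of $P$, and otherwise $d(q(a'),q(t))\ge4r-1\ge3r$. The same holds for $[z,q(b')]$.

Both $y$ and $z$ are within $4K^2r+K+2r\le7K^2r$ of $q(t)$, and they are joined inside $P$ by a path made of at most two geodesics. By Lemma \ref{lem:corner}, they are joined outside $B$ by a path of length at most $70K^2r$. Adding the two segments above, we get a path from $q(a')$ to $q(b')$ which misses $B$ and has length at most $74K^2r$. Lemma \ref{lem:divergence} gives $r\le36\cdot74\,K^5D$, so $2r\le\delta$.
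\end{proof}

\begin{theorem}\label{thm:rays}
Let $f\colon X\to Y$ be a $K$-quasi-isometry of complete CAT(0) spaces, let $\gamma$ be a $D$-contracting ray in $X$ with $D\ge1$, and set $D'=(12K)^5D$. Then there is a $D'$-contracting ray from $f(\gamma(0))$ at Hausdorff distance at most $D'$ from $f\circ\gamma$.
\end{theorem}

\begin{proof}
Let $q$ and $\delta$ be as in Proposition \ref{prop:slim}. Let $c_t$ be the geodesic from $q(0)$ to $q(t)$ and let $T_t$ be its length, so that $T_t\to\infty$. For $t\le u$, condition \eqref{eq:slim} with $a=0$, $b=u$ and $x=q(0)$ says that $q(t)$ is within $\delta$ of $c_u$. By Lemma \ref{lem:travel}, for each $t$ with $T_t>0$ and all sufficiently large $u$,
\[
d(c_t(s),c_u(s))\le2\delta s/T_t\qquad(0\le s\le T_t).
\]
Since $T_t$ can be arbitrarily large, $c_u(s)$ is Cauchy as $u\to\infty$ for each fixed $s$. The limit is a geodesic ray $\beta$ from $q(0)$, and $d(q(t),\beta(T_t))\le2\delta$ for all $t$.

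For $s\ge0$, let $n(s)$ be the least integer $n\ge0$ with $T_n\ge s$. As $T_0=0$ and $|T_{n+1}-T_n|\le2K$, we have $s\le T_{n(s)}\le s+2K$, and so
\[
d\bigl(\beta(s),q(n(s))\bigr)\le2\delta+2K.
\]
Thus $\beta$ and $q$ are at Hausdorff distance at most $2\delta+2K\le D'$. Since $n(s)$ is nondecreasing, the map $s\mapsto q(n(s))$ is $\delta$-slim, so $\beta$ is $(5\delta+4K)$-slim by (S). Finally $8(5\delta+4K)\le D'$, so $\beta$ is $D'$-contracting by Lemma \ref{lem:slimcontracting}.
\end{proof}

\section{The contracting boundary}\label{sec:boundary}

\subsection{Topology on $\partial_cX$}

The visual boundary $\partial X$ is the set of asymptote classes of rays. By (C3) we may identify it with the set of rays from a basepoint $o$. The \emph{cone topology} is then the metrizable topology of uniform convergence on bounded intervals. If $X$ is proper, $\partial X$ is compact by the Arzel\`a--Ascoli theorem.

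For $n\in\N=\{1,2,\dots\}$, let $\partial_c^nX_o\subset\partial X$ be the subspace of $n$-contracting rays from $o$, and let $\partial_cX_o=\bigcup_n\partial_c^nX_o$. In the \emph{direct limit topology}, a subset of $\partial_cX_o$ is open if it meets each $\partial_c^nX_o$ in a relatively open set. So the inclusions $\partial_c^nX_o\to\partial_cX_o$ are continuous, and a map defined on $\partial_cX_o$ is continuous as soon as its restriction to each $\partial_c^nX_o$ is.

A change of basepoint needs no separate argument, because a quasi-isometry remains one when its value at a single point is changed. Apply Theorem \ref{thm:rays} to the map $X\to X$ which sends $o$ to $o'$ and fixes all other points. Together with (C3), this shows that a ray asymptotic to a contracting ray is contracting. So $\partial_cX_o$ is independent of $o$ as a subset of $\partial X$. The same statement for the topology is Corollary \ref{cor:basepoint}.

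\subsection{Basic properties of $\partial_cX$}

\begin{proposition}\label{prop:compact}
If $X$ is proper, then $\partial_cX_o$ is a countable union of compact sets.
\end{proposition}

\begin{proof}
Let $S_n$ be the set of $n$-slim rays from $o$. By (S) it is closed in $\partial X$, hence compact. By Lemma \ref{lem:slimcontracting} it lies in $\partial_c^{8n}X_o$, so it is also compact in $\partial_cX_o$. By Proposition \ref{prop:slim}, the sets $S_n$ cover $\partial_cX_o$.
\end{proof}

\begin{proposition}\label{prop:visibility}
Let $X$ be proper, and let $\alpha\ne\beta$ be rays from $o$ with $\alpha$ contracting. Then there is a geodesic line $\ell$ whose two halves are asymptotic to $\alpha$ and $\beta$. If $\beta$ is contracting too, then so is $\ell$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:slim}, $\alpha$ is $\delta$-slim for some $\delta$. There is a $T$ with $d(\alpha(T),\beta)>\delta$, since otherwise Lemma \ref{lem:travel} would force $\alpha=\beta$. For $n\ge T$, slimness applied to $[o,\beta(n)]\cup[\beta(n),\alpha(n)]$ gives a point $p_n\in[\beta(n),\alpha(n)]$ within $\delta$ of $\alpha(T)$, and hence within $C=T+\delta$ of $o$. By (C1), the segments $[p_n,\alpha(n)]$ and $[p_n,\beta(n)]$ stay within $C$ of $\alpha$ and $\beta$ respectively. Parametrize $[\beta(n),\alpha(n)]$ so that it passes through $p_n$ at time $0$. By Arzel\`a--Ascoli, a subsequence converges to a line $\ell$. Its halves stay within $C$ of $\alpha$ and $\beta$, so they are asymptotic to these rays.

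If $\beta$ is contracting, then both halves of $\ell$ are $D$-contracting for some $D$. Write $\pi_\ell(x)=\ell(h(x))$. Since $s\mapsto d(x,\ell(s))$ is convex, the projections of $x$ to the two halves have parameters $\max\{h(x),0\}$ and $\min\{h(x),0\}$, whose sum is $h(x)$. If $d(x,y)<d(x,\ell)$, each of these changes by less than $D$ when $x$ is replaced by $y$. So $\ell$ is $2D$-contracting.
\end{proof}

\begin{remark}\label{rem:complete}
The Main Theorem concerns proper spaces, but Proposition \ref{prop:visibility} holds whenever $X$ is complete. Properness was used only to obtain $\ell$ from the points $p_n$, and a standard minimization does this in general. The Busemann function $b_\alpha(x)$ is the nonincreasing limit of $d(x,\alpha(n))-n$. It is convex and $1$-Lipschitz, and it decreases at unit speed along every ray asymptotic to $\alpha$ \cite[II.8.18--8.22]{BH}. Set $F=b_\alpha+b_\beta$. For every $x$,
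\[
-2C\le F(p_n)\le d(\alpha(n),\beta(n))-2n\le d(x,\alpha(n))+d(x,\beta(n))-2n\longrightarrow F(x).
\]
So $m=\inf F$ is finite, and each of the closed convex sets $Z_k=\{F\le m+1/k\}$ contains some $p_n$. Let $z_k=\pi_{Z_k}(o)$, so that $d(o,z_k)\le C$. For $j\ge k$ we have $z_j\in Z_k$, and the obtuse angle property of projections \cite[II.2.4]{BH} gives $d(z_k,z_j)^2\le d(o,z_j)^2-d(o,z_k)^2$. Hence $d(o,z_k)$ is nondecreasing and bounded, and $(z_k)$ converges to a point $z$ with $F(z)=m$. Let $\alpha',\beta'$ be the rays from $z$ asymptotic to $\alpha,\beta$. From $F(\alpha'(s))\ge F(z)$ we get $b_\beta(\alpha'(s))\ge b_\beta(z)+s$, while $b_\beta(\beta'(t))=b_\beta(z)-t$. So $d(\alpha'(s),\beta'(t))\ge s+t$, and $\alpha'\cup\beta'$ is the required line.
\end{remark}

\subsection{Quasi-isometry invariance}

\begin{theorem}\label{thm:invariance}
Let $f\colon X\to Y$ be a quasi-isometry of complete CAT(0) spaces, and let $o\in X$ and $o'\in Y$ be arbitrary. For each $\gamma\in\partial_cX_o$ there is a unique ray $\partial_cf(\gamma)$ from $o'$ at finite Hausdorff distance from $f\circ\gamma$. This defines a homeomorphism $\partial_cf\colon\partial_cX_o\to\partial_cY_{o'}$.
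\end{theorem}

\begin{proof}
Changing $f$ at one point does not affect the statement, so we may assume that $f(o)=o'$. Choose an integer $K$ for which $f$ is a $K$-quasi-isometry. By Theorem \ref{thm:rays} and (C3), $\partial_cf$ is well defined and maps $\partial_c^nX_o$ into $\partial_c^{n'}Y_{o'}$, where $n'=(12K)^5n$.

We claim that this restriction is continuous. Let $\gamma_i\to\gamma$ in $\partial_c^nX_o$, and let $\beta_i,\beta$ be the images under $\partial_cf$. Fix a large $t$, and set $p=f(\gamma(t))$ and $T=d(o',p)>0$. For large $i$ we have $d(\gamma_i(t),\gamma(t))\le1$, so by Theorem \ref{thm:rays} the point $p$ is within $e=n'+2K$ of both $\beta_i$ and $\beta$. Comparing each of these rays with $[o',p]$ by Lemma \ref{lem:travel}, we get
\[
d(\beta_i(s),\beta(s))\le4es/T\qquad(0\le s\le T)
\]
for large $i$. Here $e$ does not depend on $t$, and $T\to\infty$ as $t\to\infty$. So $\beta_i\to\beta$, which proves the claim. It follows that $\partial_cf$ is continuous.

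Let $g$ be a quasi-inverse of $f$. Then $\partial_cg\colon\partial_cY_{o'}\to\partial_cX_o$ is continuous as well. The ray $\partial_cg(\partial_cf(\gamma))$ is at finite Hausdorff distance from $g\circ f\circ\gamma$, hence from $\gamma$, so it equals $\gamma$ by (C3). In the same way $\partial_cf\circ\partial_cg$ is the identity.
\end{proof}

Taking $f=\mathrm{id}$ gives the following.

\begin{corollary}\label{cor:basepoint}
All basepoints determine the same direct limit topology on $\partial_cX$.
\end{corollary}

Propositions \ref{prop:compact} and \ref{prop:visibility} and Theorem \ref{thm:invariance} give parts (1), (2) and (3) of the Main Theorem.

\end{document}
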